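\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[An exact formula for Swan's number]{An exact formula for Swan's number of almost every Bianchi group}
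\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Swan's number is the largest curvature of a face of the Bianchi polyhedron for $\mathrm{PSL}_2(\cO)$, where $\cO$ is the imaginary quadratic ring of integers of discriminant $\Delta$. We prove that it equals $\lfloor(|\Delta|-3p^2)/4p\rfloor$, where $p$ is the smallest prime dividing $\Delta$, unless $|\Delta|$ is small, prime, or a product of two primes whose ratio is at most a power of $\log|\Delta|$. For the remaining discriminants we reduce the gap between the upper and lower bounds from Martin's $(\log|\Delta|)^{8.54}$ to $(\log|\Delta|)^{3.77}$. We also show that a logarithmic factor in the upper bound is unavoidable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\cO$ be the ring of integers of an imaginary quadratic field $K$ of discriminant $\Delta$, and put $D=|\Delta|$. The Bianchi group $\Gamma=\mathrm{PSL}_2(\cO)$ acts on hyperbolic space $\bH=\{(\zeta,t)\,|\,\zeta\in\bC,\ t>0\}$. Its presentations and homology are commonly computed from a fundamental domain that goes back to Bianchi \cite{bianchi}, using an algorithm of Swan \cite{swan}. See \cite{cremona,rahm} for implementations and \cite[Chapter 7]{elstrodt} for background.

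The domain is cut out by hemispheres. For coprime $\lambda,\mu\in\cO$ with $\mu\neq0$, the equation $|\mu\zeta-\lambda|^2+|\mu|^2t^2=1$ defines a hemisphere $S_{\lambda/\mu}\subset\bH$ of Euclidean curvature $|\mu|$.

\begin{definition}\label{def:swan}
The \emph{Bianchi polyhedron} $\cB$ consists of the points of $\bH$ that lie over a fixed closed fundamental parallelogram for $\cO$, and on or above every $S_{\lambda/\mu}$. \emph{Swan's number} $\cS(\Gamma)$ is the largest $|\mu|$ such that $\cB$ contains a nonempty open subset of some $S_{\lambda/\mu}$.
\end{definition}

Swan's number tells us how many hemispheres are needed to build $\cB$. By Poincar\'e's polyhedron theorem, it also bounds the bottom-left entries in a generating set for $\Gamma$.

Early upper bounds, due to Swan and Yao, were of size $D^3$ or larger; their history is given in \cite{martin}. In that paper Martin found $\cS(\Gamma)$ up to a power of $\log D$. Let $p$ be the smallest prime dividing $\Delta$, and let $\delta$ be a proper divisor of $\Delta$ in $\cO$ of largest magnitude, so that $|\delta|=\max(D/p,\sqrt D)$. Martin's upper bound is stated in terms of an analog of Jacobsthal's function. Once that function is estimated, his result \cite[Theorem 1.4, Corollary 1.5]{martin} reads
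\begin{equation}\label{eq:martin}
\max\!\left(\frac{|\delta|}{8},\frac{\sqrt D-2}{\sqrt3}\right)<\cS(\Gamma)\ll\Lambda^{4.27}|\delta|+\Lambda^{8.54}\sqrt D,\qquad\Lambda=\frac{\log D}{\log\log D}.
\end{equation}
We know of no later improvement in the literature. Here we prove upper and lower bounds that are equal for almost every discriminant.

\begin{notation}\label{not:k}
Let $\ell_1<\ell_2<\cdots$ be the rational primes that are not inert in $K$, and let $k$ be the least index with $\ell_1\cdots\ell_k>D$. Thus $2\leq k\ll\Lambda$. Let
$$M=\left\lfloor\frac{D-3p^2}{4p}\right\rfloor.$$
\end{notation}

\begin{theorem}\label{thm:intro}
There are absolute constants $c_1,c_2>0$ such that, for every $\Delta$,
$$\max\!\left(M,\,c_1k^{1/2}\sqrt D\right)\leq\cS(\Gamma)\leq\max\!\left(M,\,c_2k^{4.27}\sqrt D\right).$$
\end{theorem}

\begin{corollary}\label{cor:exact}
There is an absolute constant $c_3>0$ such that $\cS(\Gamma)=M$ whenever $p\leq c_3\sqrt D/\Lambda^{4.27}$. This includes all but finitely many $\Delta$ that are even or have at least three prime divisors. The number of discriminants with $D\leq X$ and $\cS(\Gamma)\neq M$ is asymptotic to $X/(2\log X)$.
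\end{corollary}

For example, when $D$ is large, Swan's number is $D/8-2$ if $8\,|\,D$, it is $(D-12)/8$ if $D\equiv4\bmod8$, and it is $(D-27)/12$ if $D$ is an odd multiple of $3$. In particular, $\limsup\cS(\Gamma)/D=1/8$.

The corollary raises the question of whether $\cS(\Gamma)\ll|\delta|$ for every $\Delta$. So do the data in \cite{martin}, where $\cS(\Gamma)$ never exceeds four times the lower bound in (\ref{eq:martin}). The answer is no. In the next theorem $|\delta|=\sqrt D$, and $\log_j$ is the $j$-fold iterated logarithm.

\begin{theorem}\label{thm:prime}
Let $D$ range over the primes congruent to $3\bmod4$, and fix $\varepsilon>0$. For a set of $D$ of relative density one,
$$\Lambda\sqrt D\ll\cS(\Gamma)\leq(\log D)^{2+\varepsilon}\sqrt D.$$
For infinitely many $D$,
$$\cS(\Gamma)\gg\frac{\log D\,\log_2D\,\log_4D}{\log_3D}\sqrt D.$$
\end{theorem}

The proofs use no hypothesis on $L$-functions. We remark, though, that the zero-free half-plane $\Re(s)>7/8$ of the recent preprint \cite{qrh} makes about half of the primes below $(\log D)^{17}$ split in $K$. It therefore gives $k\asymp\Lambda$ for all $\Delta$, and then Theorem \ref{thm:intro} shows $\cS(\Gamma)/\sqrt D\to\infty$ without exception.

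We do not find the exact order of $\cS(\Gamma)$ outside the range of Corollary \ref{cor:exact}. That problem involves Jacobsthal's function $g(n)$, the least number of consecutive integers guaranteed to include one coprime to $n$. Indeed, the proof of Theorem \ref{thm:prime} shows that a bound $\cS(\Gamma)\ll(\log D)^{a}\sqrt D$ for all prime $D$ implies $g(n)\ll(\log n)^a$ for primorials $n$. The bounds of \cite{iwaniec78,openaijacob} have exponent $2$. Also, we have not computed $c_2$, so Martin's explicit bound remains the one to use for small discriminants.

Two ideas come from \cite{martin}: that the smallest ramified prime is responsible for the smallest faces, and that coprime pairs can be found by a Jacobsthal-type sieve. We replace the continued fractions of \cite{martin} with the geometry of a four-dimensional symplectic lattice, and we use reflections to pass from an estimate to an equality.

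Section \ref{sec:2} proves the lower bounds. Section \ref{sec:3} contains the sieve arguments. Section \ref{sec:4} proves the upper bound and deduces the three statements above.

\section{Lower bounds for Swan's number}\label{sec:2}

We use the classical dictionary between points of $\bH$ and Hermitian forms. Let $L=\cO^2$, and write $[u,v]$ for the determinant of $u,v\in\bC^2$. A prime ideal $\fl$ \emph{divides} $u\in L$ if $u\in\fl L$, and $u$ is \emph{unimodular} if no prime divides it.

\begin{definition}\label{def:adj}
A \emph{minimal vector} of a positive definite Hermitian form $h$ on $\bC^2$ is a unimodular vector that minimizes $h$ among unimodular vectors. Two vectors $u,v$ with $[u,v]\neq0$ are \emph{adjacent} if their unit multiples are precisely the minimal vectors of some $h$.
\end{definition}

\begin{lemma}\label{lem:adj}
$\cS(\Gamma)$ is the maximum of $|[u,v]|$ over adjacent pairs $u,v$.
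\end{lemma}

\begin{proof}
The group $\mathrm{SL}_2(\cO)$ preserves adjacency and is transitive on unimodular vectors. So take $u=(1,0)$ and $v=(\lambda,\mu)$, which gives $[u,v]=\mu$. The forms with $h(u)=1$ are $|z_2\zeta-z_1|^2+t^2|z_2|^2$ for $(\zeta,t)\in\bH$. Hence $u$ and $v$ are adjacent if and only if some point of $S_{\lambda/\mu}$ lies strictly above all other hemispheres. The hemispheres are locally finite in $\bH$, and any two meet in at most a curve. The condition therefore says that some $\cO$-translate of $S_{\lambda/\mu}$ has a nonempty open subset in $\cB$.
\end{proof}

Other coordinates on $L$ will be convenient. If $\fa$ and $\fb$ are fractional ideals with $\fa\fb=(\gamma)$, then $L\cong\fa\oplus\fb$ by Steinitz's theorem. In these coordinates $|[u,v]|=|\det(u,v)/\gamma|$, and $(z_1,z_2)$ is unimodular exactly when $z_1\fa^{-1}+z_2\fb^{-1}=\cO$.

\begin{theorem}\label{thm:low}
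$\cS(\Gamma)\geq M$ for every $\Delta$.
\end{theorem}

\begin{proof}
Let $\fp$ be the prime over $p$. Then $\fp^{-1}=\bZ+\bZ\tau$, where $\tau=\sqrt\Delta/4$ if $8\,|\,D$ and $\tau=(p+\sqrt\Delta)/2p$ otherwise. In both cases $M=p(|\tau|^2-1)$, so we may assume $|\tau|>1$. The shortest nonzero elements of $\fp^{-1}$ are then $\pm1$, which shows that $\fp$ is not principal. The shortest non-real elements are $\pm\tau$ and $\pm\overline\tau$.

Identify $L$ with $\fp^{-1}\oplus\fp^{-1}$. The coordinates of a unimodular vector generate $\fp^{-1}$, so they are nonzero and not both real. Thus the minimal vectors of $|z_1|^2+|z_2|^2$ are those with one coordinate in $\{\pm1\}$ and the other in $\{\pm\tau,\pm\overline\tau\}$. For small $\eta>0$, the minimal vectors of
$$|z_1|^2+|z_2|^2-\eta\,\Re(\overline\tau z_1\overline{z}_2)$$
are the ones on this list with $z_1\overline z_2=\tau$, namely $\pm(\tau,1)$ and $\pm(1,\overline\tau)$. Lemma \ref{lem:adj} gives $\cS(\Gamma)\geq p(|\tau|^2-1)$.
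\end{proof}

When $\Delta=-388$ this gives $\cS(\Gamma)\geq47$, with a face centered at $24(1+\sqrt{-97})/47$. The value $45$ quoted in \cite[Section 2]{martin} appears to be a slip.

The other two lower bounds matter when $p$ is large. Since the $\ell_i$ increase,
\begin{equation}\label{eq:initial}
\ell_1\cdots\ell_j\leq D^{j/(k-1)}\qquad\text{for }0\leq j\leq k-1.
\end{equation}
The next proof assigns one of these primes to each pair $\lambda,\mu$ that we wish to spoil. Erd\H{o}s \cite{erdos} used the Chinese remainder theorem in the same way to build blocks of non-coprime pairs of integers.

\begin{proposition}\label{prop:sqrt}
$\cS(\Gamma)\geq\sqrt{kD}/28$ for all sufficiently large $D$.
\end{proposition}

\begin{proof}
Let $Y=\lfloor(k-1)/12\rfloor$. The primes $\ell_{Y+1},\dots,\ell_{3Y}$ exceed $Y$, and their product is at most $D^{1/4}$ by (\ref{eq:initial}). This product therefore has a multiple $m$ with
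$$\frac18\sqrt{\frac{D}{Y+1}}\leq m\leq\frac14\sqrt{\frac{D}{Y+1}}.$$
There are $2Y$ pairs of integers $(x,y)$ with $1\leq y\leq Y$ and $|y\sqrt2-x|\leq1$. Match them with our $2Y$ primes, and let $\fl_{x,y}$ lie over the prime matched with $(x,y)$. These ideals have degree one, so there is $\pi\in\cO$ with $\Im(\pi)=\sqrt D/2$ and $x+y\pi\in\fl_{x,y}$ for every pair. Set $\zeta=(\pi+\sqrt2)/m$.

Suppose $\lambda,\mu$ are coprime, $\mu\neq0$, and $|\mu\zeta-\lambda|\leq1$. Then $|\mu\sqrt2-\nu|\leq m$, where $\nu=m\lambda-\pi\mu\in\cO$. Write $\Im(\mu)=d\sqrt D/2$. If $d\neq0$, the distance from $d\sqrt2$ to $\bZ$ is at least $1/(4|d|)$. Taking imaginary parts gives $\sqrt D/(8|d|)\leq m$, and so $|\mu|\geq D/(16m)$.

If $d=0$, then $|\Im(\nu)|\leq m<\sqrt D/2$ forces $\nu\in\bZ$. Hence $\mu=ym$ and $\lambda=x+y\pi$ for some $x,y\in\bZ$, and $\mu\zeta-\lambda=y\sqrt2-x$. We may assume $y>0$. If $y\leq Y$ then $\fl_{x,y}$ divides both $\lambda$ and $\mu$. Therefore $|\mu|\geq(Y+1)m$.

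In either case $|\mu|\geq\sqrt{(Y+1)D}/8\geq\sqrt{kD}/28$. So some neighborhood of $\zeta$ misses the projection of every hemisphere of smaller curvature. On the other hand, every point of $K$ outside a discrete set lies under a hemisphere of curvature at most $\cS(\Gamma)$ \cite[Lemmas 2.2 and 2.3]{martin}.
\end{proof}

Near a suitable cusp, one prime can spoil a whole line of pairs. This is how $g(n)$ enters.

\begin{lemma}\label{lem:strip}
Suppose $\Delta=b^2-4ac$ for integers $a,b,c$ with $1<a<\sqrt D/2$. If $n$ divides both $a$ and $c$, then $\cS(\Gamma)\geq\frac12g(n)\sqrt{Da/c}$.
\end{lemma}

\begin{proof}
Let $\pi=(b+\sqrt\Delta)/2$ and $\fb=\bZ a+\bZ\pi$, an ideal of norm $a$. The shortest nonzero elements of $\fb^{-1}=\bZ+\bZ\overline\pi/a$ are $\pm1$, so $\fb$ is not principal. Identify $L$ with $\fb\oplus\fb^{-1}$. No unimodular vector has second coordinate $0$, and $(z,1)$ is unimodular exactly when $z$ lies in
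$$U=\{z\in\fb\,|\,z\fb^{-1}+\fb=\cO\}.$$
This set is nonempty and invariant under translation by $\fb^2$. Given $\xi\in\bC$ and small $\eta>0$, the minimal vectors of $\eta|z_1-\xi z_2|^2+|z_2|^2$ are the vectors $\pm(z,1)$ with $z\in U$ nearest to $\xi$. By Lemma \ref{lem:adj}, $\cS(\Gamma)\geq|z-z'|$ whenever the Voronoi cells of $z,z'\in U$ share an edge.

For a prime $\ell\,|\,n$, the prime ideal $(\ell,\pi)$ contains both $\fb$ and $\pi\fb^{-1}=\bZ\pi+\bZ c$. So if $x,y\in\bZ$ and $xa+y\pi\in U$, then $\gcd(x,n)=1$. Consecutive lines $xa+\bR\pi$ are $a\sqrt D/(2|\pi|)=\frac12\sqrt{Da/c}$ apart. Thus $U$ misses an open strip of width $\frac12g(n)\sqrt{Da/c}$. There are points of $U$ on both sides of the strip, so two points on opposite sides have cells that share an edge.
\end{proof}

\begin{theorem}\label{thm:jacob}
For all but $O(X^{3/4})$ discriminants with $D\leq X$, we have $\cS(\Gamma)\geq g(n)\sqrt D/12$ for every product of split primes $n\leq D^{1/25}$.
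\end{theorem}

\begin{proof}
It suffices to treat $X/2<D\leq X$ for large $X$. If $n$ is a product of split primes, then $\Delta\equiv b_0^2\bmod4n^2$ for some $0\leq b_0<2n^2$. Fix $n\leq X^{1/25}$ and $b_0$, and set $Q=\sqrt X/(4n)$. Consider the primes $q\in(Q/2,Q]$, all of which exceed $2n$, and the integers $b\in[0,Q/4]$ with $b\equiv b_0\bmod2n^2$.

Suppose $\Delta\equiv b^2\bmod q$ for some such $q$ and $b$. Then $a=nq$ and $c=(b^2+D)/4a$ are multiples of $n$. They satisfy $\sqrt X/8<a<\sqrt D/2$ and $c\leq4\sqrt X$, so Lemma \ref{lem:strip} gives the desired inequality.

Any other $\Delta$ avoids $\omega(q)\gg Q/n^2$ classes modulo each $q$, because the squares $b^2$ are distinct modulo $q$. By the large sieve \cite[Section 7.4]{ik}, the number of such $\Delta$ is
$$\ll\frac{X+Q^2}{\sum_q\omega(q)/q}\ll n^3\sqrt X\log X.$$
Summing over $b_0$ and $n$ gives $O(X^{0.74}\log X)$ exceptions.
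\end{proof}

\section{A Jacobsthal-type constant}\label{sec:3}

From here on $D$ is assumed to be large. To show that a hemisphere is hidden we must produce a short unimodular vector. Lattice reduction produces short vectors, and the following quantity measures the cost of making them unimodular.

\begin{definition}\label{def:J}
Let $J\geq1$ be minimal such that every $\bZ$-basis $e_1,e_2,e_3,e_4$ of $L$ has the following properties.
\begin{enumerate}
\item[(i)] Suppose $[e_1,e_2]$ is a nonzero rational integer of magnitude at most $D$, and no ramified prime divides both $e_1$ and $e_2$. Then $xe_1+ye_2$ is unimodular for some integers with $|x|,|y|\leq J$.
\item[(ii)] Suppose $[e_1,e_2]$ and $[e_1,e_3]$ have magnitude at most $D$. Then $xe_1+ye_2+e_3$ is unimodular for some integers with $|x|,|y|\leq\sqrt J$.
\end{enumerate}
\end{definition}

Our bound on $J$ depends on the density of non-inert primes. For $\kappa\in\{1/2,1\}$ and a constant $A$, consider the condition
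\begin{equation}\label{eq:density}
\sum_{w\leq\ell_i<w'}\frac1{\ell_i}\leq\kappa\log\frac{\log w'}{\log w}+\frac{A}{\log w}\qquad\text{for }2\leq w<w'\leq(\log D)^2.
\end{equation}
By Mertens' theorem it always holds with $\kappa=1$ and an absolute $A$.

We use lower bound sieves of dimensions $1/2$ and $1$ \cite{iwaniec80} and of dimension $2$ \cite{diamond}. Their sifting limits are
$$\beta(1/2)=1,\qquad\beta(1)=2,\qquad\beta(2)=4.2664\ldots.$$
Under (\ref{eq:density}) they give the following statement. Fix $\nu\in\{1,2\}$ and $0<\gamma<1/10$. Let $z\leq(\log D)^2$ be large in terms of $A$ and $\gamma$, and let $N=z^{\beta(\nu\kappa)+\gamma}$. If at most $\min(\nu,\ell-1)$ classes are removed modulo each non-inert prime $\ell<z$, then $\gg_{A,\gamma}N/\log^2z$ integers remain in $[1,N]$. Larger primes are handled as in \cite[Proposition 3.2]{martin}.

\begin{lemma}\label{lem:sieve}
Keep these assumptions, and write $z=n^{1+\gamma}$. For each of at most $n$ non-inert primes $\ell$, remove at most two classes modulo $\ell$, and at most $\min(\nu,\ell-1)$ classes if $\ell<z$. Then at least two integers remain in $[1,N]$.
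\end{lemma}

\begin{proof}
The primes $\ell\geq z$ remove at most $2n(N/z+1)\leq4N/n^\gamma$ integers, which is $o(N/\log^2z)$.
\end{proof}

A split prime normally removes two classes from a line of vectors. The point of the next proof is that in (ii) the line can be chosen so that each small prime removes only one.

\begin{proposition}\label{prop:J}
Assume (\ref{eq:density}), fix $\varepsilon>0$, and let $D$ be large in terms of $A$ and $\varepsilon$. Then $J\ll_{A,\varepsilon}k^{\beta(2\kappa)+\varepsilon}$. In particular, $J\ll k^{4.27}$ for every large $D$.
\end{proposition}

\begin{proof}
Take $\gamma$ small in terms of $\varepsilon$. Let $n=\max(3k,n_0)$, with $n_0$ large in terms of $A$ and $\gamma$, and let $z=n^{1+\gamma}$. By definition of $k$, a positive integer at most $D^3$ has fewer than $n$ non-inert prime divisors. Every vector that we test has a coefficient equal to $1$, so no inert prime divides it. Thus $\fl$ will denote a prime over a non-inert $\ell$. The space $\fl L/\ell L$ has dimension two over $\bF_\ell$. If $\ell$ splits, then $L/\ell L$ is the direct sum of $\fl L/\ell L$ and $\overline\fl L/\ell L$.

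For (i), let $\Pi=\bZ e_1+\bZ e_2$ and $m=[e_1,e_2]$. The map $\Pi/\ell\Pi\to L/\fl L$ has determinant $m$, so its kernel is nonzero exactly when $\ell\,|\,m$. Suppose $\ell\,|\,m$. If $\ell$ ramifies, the kernel is a line by hypothesis. If $\ell$ splits, the kernels for $\fl$ and $\overline\fl$ are nonzero and meet trivially, so both are lines. Hence each $\ell\,|\,m$ rules out at most two classes of $x$ for the vector $xe_1+e_2$. One of the three lines in $\Pi/2\Pi$ is not a kernel. After exchanging $e_1$ and $e_2$ if necessary, $\ell=2$ therefore rules out at most one class. Lemma \ref{lem:sieve} with $\nu=2$ gives a unimodular $xe_1+e_2$ with $1\leq x\leq z^{\beta(2\kappa)+\gamma}$.

For (ii), let $Z_\fl$ be the set of $(x,y)\in\bF_\ell^2$ for which $\fl$ divides $xe_1+ye_2+e_3$. It is empty, a point, or an affine line. If it is a line, then $\fl L/\ell L$ lies in the span of $e_1,e_2,e_3$. This cannot happen for both primes over a split $\ell$. So the union $Z_\ell$ of the sets $Z_\fl$ with $\fl\,|\,\ell$ is contained in the union of a line and a point. It follows that there is at most one class of $y$ modulo $\ell$ for which $Z_\ell$ contains more than one point $(x,y)$. Call that class \emph{bad}.

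The determinants $[e_1,e_2]$ and $[e_1,e_3]$ are not both zero, since $Ke_1$ has dimension two over $\bQ$. So fewer than $n$ rational primes lie under a prime that divides $e_1$. We ask $y$ to avoid the bad classes for these primes and for all $\ell<z$. Lemma \ref{lem:sieve}, with $\nu=1$ and with $2z$ in place of $n$, gives two such values with
$$1\leq y\leq(2z)^{(1+\gamma)(\beta(\kappa)+\gamma)}.$$
Fix one for which $\alpha=[e_1,ye_2+e_3]$ is nonzero. Then $|\alpha|^2\leq(y+1)^2D^2\leq D^3$.

A prime dividing $xe_1+ye_2+e_3$ divides $\alpha$, so fewer than $n$ primes $\ell$ restrict $x$. Those for which $y$ was chosen not to be bad rule out at most one class. Any other $\ell$ is at least $z$, and no $\fl$ over it divides $e_1$. Each such $\fl$ rules out at most one class, so $\ell$ rules out at most two. Lemma \ref{lem:sieve} with $\nu=1$ now gives a unimodular vector with $1\leq x\leq z^{\beta(\kappa)+\gamma}$. Since $2\beta(\kappa)\leq\beta(2\kappa)$, the proposition follows.
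\end{proof}

\begin{lemma}\label{lem:typical}
Fix $\varepsilon>0$. For a set of primes $D\equiv3\bmod4$ of relative density one, $J\leq(\log D)^{2+\varepsilon}$ and $k\gg\Lambda$.
\end{lemma}

\begin{proof}
We average over such primes in $(X/2,X]$. Let $\chi$ be the quadratic character of $K$. For distinct odd primes $\ell,\ell'\leq2\log^2X$, the mean of $\chi(\ell\ell')$ is $O(\log^{-2}X)$ by the Siegel--Walfisz theorem. So for $4\leq2^j\leq\log^2X$, the sum
$$\Sigma_j=\sum_{2^j\leq\ell<2^{j+1}}\frac{\chi(\ell)}{\ell}$$
has mean square $O(2^{-j})$. Fix $j_0\geq2$. Apart from a proportion $O(2^{-j_0/2})$ of the $D$, we have $|\Sigma_j|\leq2^{-j/4}$ for all $j\geq j_0$ in this range.

Any part of the $j$th block contributes $O(1/j)$. Thus Mertens' theorem gives (\ref{eq:density}) for these $D$, with $\kappa=1/2$ and with $A$ depending only on $j_0$. Proposition \ref{prop:J} then bounds $J$ once $X$ is large. The last block contains more than $k$ split primes, so $(2\log^2X)^k>D$ and $k\gg\Lambda$. Since $j_0$ is arbitrary, the exceptions have density zero.
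\end{proof}

\section{An upper bound for Swan's number}\label{sec:4}

We will show that an adjacent pair with a very large determinant must resemble the pair in Theorem \ref{thm:low}. The first lemma finds a plane of short vectors in $L$, which will become the plane of real vectors in that construction. The second lemma gives an exact bound once the right coordinates are in place.

Let $h$ be a positive definite Hermitian form of determinant $t^2$, with $t>0$. Regard $\bC^2$ as a real Euclidean space with norm $\|\cdot\|=\sqrt h$. Quotients of lattices are measured by orthogonal projection. There are $h$-orthonormal complex coordinates in which $t[\cdot,\cdot]$ is the determinant, so
\begin{equation}\label{eq:hadamard}
|[u,v]|\leq\|u\|\|v\|/t.
\end{equation}
Set
$$\sigma=\frac{t\sqrt D}{2}\qquad\text{and}\qquad B(u,v)=\frac{2\,\Im[u,v]}{\sqrt D}.$$
Write $\cO=\bZ[\omega]$. Evaluating $B$ on $(1,0)$, $(\omega,0)$, $(0,1)$, $(0,\omega)$ shows that it is a perfect alternating pairing $L\times L\to\bZ$. In the coordinates above $\sigma B=\Im\det$, which identifies $\bC^2$ isometrically with its real dual. (Thus $L/\sqrt\sigma$ is a symplectic lattice in the sense of \cite{buser}.) So if $N\subseteq L$ is a primitive sublattice, with dual lattice $N^*$ and with annihilator $N^\circ\subseteq L$ under $B$, then $\sigma B$ induces an isometry
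\begin{equation}\label{eq:dual}
L/N^\circ\cong\sigma N^*.
\end{equation}

\begin{lemma}\label{lem:plane}
There is a primitive sublattice $\Pi=\bZ e_1+\bZ e_2$ of $L$ with $\Pi^\circ=\Pi$ and $\|e_1\|\leq\|e_2\|\ll\sqrt\sigma$, such that $L/\Pi$ has a nonzero vector of length at most $2\sigma/\|e_2\|$.
\end{lemma}

\begin{proof}
Taking $N=L$ in (\ref{eq:dual}) shows that $L$ has covolume $\sigma^2$. By Minkowski's theorem, a shortest nonzero vector $e$ has $\|e\|\ll\sqrt\sigma$. Let $H=(\bZ e)^\circ$. By (\ref{eq:dual}), $L/H$ has covolume $\sigma/\|e\|$, so the two-dimensional lattice $H/\bZ e$ has covolume $\sigma$. One of its shortest vectors lifts to $e'\in H$ with $\|e'\|\ll\sqrt\sigma$. The lattice $\Pi=\bZ e+\bZ e'$ is primitive and $B$ vanishes on it, so $\Pi^\circ=\Pi$.

Let $e_1,e_2$ be a reduced basis of $\Pi$. Then $\Pi$ has covolume at least $\frac{\sqrt3}{2}\|e_1\|\|e_2\|$, so the vector of the dual basis that annihilates $e_1$ has length at most $2/\|e_2\|$. Now apply (\ref{eq:dual}) with $N=\Pi$.
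\end{proof}

\begin{lemma}\label{lem:mirror}
Let $\fq$ be a non-principal prime over a ramified prime $q$, let $T=\sqrt D/2q$, and identify $L$ with $\fq^{-1}\oplus\fq^{-1}$. Suppose $u=(\alpha,r)$ and $v=(s,\alpha')$ are adjacent, where $|\Im(\alpha)|=|\Im(\alpha')|=T$, and $r,s$ are real with $|r|,|s|<T$. Then $|[u,v]|\leq M$.
\end{lemma}

\begin{proof}
Consider three involutions and three indefinite forms:
\begin{align*}
\rho_0(z_1,z_2)&=(\overline z_2,\overline z_1),&\phi_0&=|z_1|^2-|z_2|^2,\\
\rho_\pm(z_1,z_2)&=(\pm\overline z_2-\overline z_1,\overline z_2),&\phi_\pm&=|z_2|^2\mp2\,\Re(z_1\overline z_2).
\end{align*}
Each $\rho$ permutes the unimodular vectors because $\overline\fq=\fq$, and each satisfies $\phi\circ\rho=-\phi$ for the corresponding $\phi$. Let $h=a|z_1|^2+2\,\Re(bz_1\overline z_2)+c|z_2|^2$ have minimal vectors $\pm u,\pm v$. Direct calculation gives
$$h\circ\rho_0-h=(c-a)\phi_0\qquad\text{and}\qquad h\circ\rho_\pm-h=(a\pm2\,\Re(b))\phi_\pm.$$
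The left-hand sides are nonnegative at $u$ and at $v$. So if $\phi(u)$ and $\phi(v)$ have opposite signs, then $h\circ\rho=h$. In that case $\rho u$ is a minimal vector other than $\pm u$, and hence $v$ is $\rho u$ or $-\rho u$.

We have $\phi_0(u)>0>\phi_0(v)$. Therefore $v=\pm(r,\overline\alpha)$, and $|[u,v]|=q(|\alpha|^2-r^2)$. This number is real and lies in $q\fq^{-2}=\cO$, so it is a rational integer. Next,
$$\phi_\pm(v)=(\Re(\alpha)\mp r)^2+T^2-r^2>0.$$
The second coordinate of $\rho_\pm u$ is real and that of $v$ is not, so we must have $\phi_\pm(u)\geq0$ for both signs. That is, $r^2\geq2|r\,\Re(\alpha)|$. Here $r\in\fq^{-1}\cap\bR=\bZ$, and $r\neq0$ because $\fq$ is not principal. Thus $|\Re(\alpha)|\leq|r|/2$, and
$$|[u,v]|\leq q\left(T^2-\frac{3r^2}{4}\right)\leq\frac{D-3q^2}{4q}\leq\frac{D-3p^2}{4p}.$$
The left side is an integer, so it is at most $M$.
\end{proof}

\begin{theorem}\label{thm:up}
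There is an absolute constant $C$ such that $\cS(\Gamma)\leq\max(M,CJ\sqrt D)$ for all large $D$.
\end{theorem}

\begin{proof}
Write $\cS=\cS(\Gamma)$, and suppose that $\cS>M$ and $\cS>CJ\sqrt D$. Implied constants below are independent of $C$, which we take to be large. By Lemma \ref{lem:adj} there is a form $h$ with minimal vectors $\pm u,\pm v$ and $|[u,v]|=\cS$. Scale $h$ so that $\|u\|=\|v\|=1$. Every unimodular vector then has length at least $1$, and (\ref{eq:hadamard}) gives
\begin{equation}\label{eq:sigma}
t\leq\frac1\cS\qquad\text{and}\qquad\sigma<\frac{1}{2CJ}.
\end{equation}
Take $\Pi$, $e_1$, and $e_2$ from Lemma \ref{lem:plane}. Let $b=\|e_2\|$, and let $d$ be the length of a shortest nonzero vector in $L/\Pi$. Thus $b^2\ll\sigma$ and $bd\leq2\sigma$.

\medskip
\noindent\textbf{Step 1:} \emph{$L/\Pi$ has no short vectors.} Lift a shortest vector of $L/\Pi$ to some $e_3\in L$ whose component along $\bR\Pi$ has length at most $b$. Then $e_1,e_2,e_3$ extend to a basis of $L$. By (\ref{eq:hadamard}), both $|[e_1,e_2]|$ and $|[e_1,e_3]|$ are at most $b(b+d)/t\ll\sqrt D$, and so at most $D$. Definition \ref{def:J}(ii) gives a unimodular vector in $e_3+\Pi$ whose component along $\bR\Pi$ has length at most $\eta=3b\sqrt J$. Hence
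\begin{equation}\label{eq:d}
d^2\geq1-\eta^2.
\end{equation}
Since $\eta^2\ll J\sigma<1/C$, we get $d\geq1/2$. This improves the bound on $b$ to $b\leq4\sigma$. It follows that
\begin{equation}\label{eq:eta}
\frac\eta t\leq6\sqrt{JD}\leq\frac{\cS}{200}\qquad\text{and}\qquad\eta\leq\frac1{200}.
\end{equation}

\medskip
\noindent\textbf{Step 2:} \emph{$\Pi$ has no unimodular vectors.} Since $B(e_1,e_2)=0$, we have $[e_1,e_2]\in\bZ$. Let $m=|[e_1,e_2]|$. If $m=0$ then $\Pi=L\cap Ke_1$. A unimodular $w\in\Pi$ would give $\Pi=\cO w$, and so $1\leq\|w\|\leq b\leq4\sigma$, contrary to (\ref{eq:sigma}).

If $m\neq0$, then $\Pi\subset\fq L$ for some ramified prime $\fq$. Otherwise Definition \ref{def:J}(i) would give a unimodular vector of length at most $2Jb\leq8J\sigma<1$.

\medskip
\noindent\textbf{Step 3:} \emph{$u$ and $v$ generate $L/\Pi$.} Let $u'$ and $v'$ be the projections of $u$ and $v$ to the orthogonal complement of $\bR\Pi$. They are nonzero by Step 2, so (\ref{eq:d}) gives $\|u-u'\|,\|v-v'\|\leq\eta$. By (\ref{eq:hadamard}) and (\ref{eq:eta}),
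\begin{equation}\label{eq:project}
|[u',v']|\geq\cS-2\eta/t\geq0.99\,\cS.
\end{equation}
Thus $u'$ and $v'$ span a parallelogram of area $V$ with $0<V\leq1$. This area is an integer multiple of the covolume of $L/\Pi$, which is at least $\frac{\sqrt3}{2}d^2>0.8$. So $u',v'$ is a basis of $L/\Pi$, we have $V>0.8$, and $\Pi$ has covolume $\sigma^2/V$.

\medskip
\noindent\textbf{Step 4:} \emph{$m$ is a ramified prime.} Choose $h$-orthonormal complex coordinates in which $t[\cdot,\cdot]=\det$ and $w_1=(1,0)$ lies in $\bR\Pi$. As $\Im\det$ vanishes on $\bR\Pi$, there is an angle $\theta$ such that
$$w_1=(1,0),\quad w_2=(i\sin\theta,\cos\theta)\qquad\text{and}\qquad w_3=(i\cos\theta,-\sin\theta),\quad w_4=(0,i)$$
are orthonormal bases of $\bR\Pi$ and of its complement. Their determinants are
\begin{align*}
\det(w_1,w_2)&=\cos\theta,&\det(w_1,w_3)&=-\sin\theta,&\det(w_1,w_4)&=i,\\
\det(w_3,w_4)&=-\cos\theta,&\det(w_2,w_4)&=-\sin\theta,&\det(w_2,w_3)&=-i.
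\end{align*}
The last two columns show that
\begin{equation}\label{eq:real}
|\Re[f,w]|\leq|\sin\theta|\,\|f\|\|w\|/t\qquad\text{for }f\in\bR\Pi\text{ and }w\perp\bR\Pi.
\end{equation}
The first column gives $tm=|\cos\theta|\,\sigma^2/V$ and $t|[u',v']|=|\cos\theta|\,V$. By (\ref{eq:project}), $\cos\theta$ and $m$ are nonzero, and
\begin{equation}\label{eq:main}
0.99\,\cS\leq|[u',v']|=\frac{D\cos^2\theta}{4m}.
\end{equation}

Step 2 now gives $\Pi\subset\fq L$, where $\fq^2=(q)$ for a ramified prime $q$. So $q\,|\,m$, and in particular $m\geq p$. Then (\ref{eq:main}) and $\cS>C\sqrt D$ imply $p\leq\sqrt D/C$, which makes $M\geq0.99D/4p$. Substituting $\cS>M$ into (\ref{eq:main}) yields
$$\cos^2\theta\geq0.98\,m/p.$$
Thus $|\sin\theta|<0.15$ and $m<2p$, and the latter forces $m=q$. Also $\fq$ is not principal, because $q<2\sqrt D/C<D/4$.

\medskip
\noindent\textbf{Step 5:} \emph{Lemma \ref{lem:mirror} applies.} By Step 3 and (\ref{eq:dual}), $\Pi$ has a basis $f_1,f_2$ with
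$$B(f_1,u)=B(f_2,v)=0\qquad\text{and}\qquad B(f_1,v)=B(f_2,u)=1.$$
Up to the scale $\sigma$ it is the dual basis of $v',u'$. So $\|f_1\|=\sigma\|u'\|/V$ and $\|f_2\|=\sigma\|v'\|/V$, and both are at most $1.25\,\sigma$.

The determinant of any two vectors in $\fq L$ lies in $(q)$, and $[f_1,f_2]=\pm q$. Cramer's rule gives $\fq L=\cO f_1\oplus\cO f_2$, so $L=\fq^{-1}f_1\oplus\fq^{-1}f_2$. The coordinates of a vector $w$ in this basis are $[f_2,w]/q$ and $[f_1,w]/q$, up to sign. Hence $u=(\alpha,r)$ and $v=(s,\alpha')$, where $r$ and $s$ are real and $|\Im(\alpha)|=|\Im(\alpha')|=\sqrt D/2q=T$. Finally, (\ref{eq:hadamard}), (\ref{eq:eta}), and (\ref{eq:real}) give
$$q|r|\leq|\Re[f_1,u']|+|[f_1,u-u']|\leq(|\sin\theta|+\eta)\frac{1.25\,\sigma}{t}<\frac\sigma t=qT.$$
In the same way $|s|<T$. Lemma \ref{lem:mirror} now gives $\cS\leq M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
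For large $D$, combine Theorem \ref{thm:low}, Proposition \ref{prop:sqrt}, Proposition \ref{prop:J}, and Theorem \ref{thm:up}. Since $1\leq\cS(\Gamma)<\infty$, the finitely many other $D$ are covered by adjusting $c_1$ and $c_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
If $c_3$ is small enough, the hypothesis gives $M\geq D/8p\geq c_2k^{4.27}\sqrt D$, so $\cS(\Gamma)=M$. For large $D$ the hypothesis holds whenever $p\leq D^{1/3}$, which covers discriminants that are even or have at least three prime divisors.

For large $X$, a composite exception with $X/\log^2X<D\leq X$ is therefore a product of two primes with $\sqrt X/\log^6X<p\leq\sqrt X$. The number of these is $\ll\sum_pX/(p\log X)\ll X\log\log X/\log^2X$. Every prime $D\equiv3\bmod4$ is an exception because $M<0$, and the number of such $D\leq X$ is asymptotic to $X/(2\log X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
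The upper bound follows from Theorem \ref{thm:up} and Lemma \ref{lem:typical}, applied with $\varepsilon/2$. For the first lower bound, let $n=\ell_1\cdots\ell_j$ with $j=\lfloor(k-1)/25\rfloor$. By (\ref{eq:initial}), $n\leq D^{1/25}$, so all of its prime divisors split. The Chinese remainder theorem gives $g(n)\geq j+1\geq k/25$. Now apply Theorem \ref{thm:jacob} and Lemma \ref{lem:typical}.

For the last claim, let $n$ be the product of the primes up to a large number $y$. They all split if $D\equiv-1\bmod8n$. By the quantitative form of Linnik's theorem \cite[Chapter 18]{ik}, there is an absolute $E\geq50$ such that this class contains $\gg X/(n^{3/2}\log X)$ primes up to $X=(8n)^E$. One of them exceeds $\sqrt X$ and is not an exception in Theorem \ref{thm:jacob}. For this prime $D$ we have $n\leq D^{1/25}$ and $\log D\asymp\log n\asymp y$, and so
$$\cS(\Gamma)\geq g(n)\sqrt D/12.$$
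Ford, Green, Konyagin, Maynard, and Tao \cite{fgkmt} proved $g(n)\gg y\log y\log_3y/\log_2y$, which completes the proof.
\end{proof}

\end{document}
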